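\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels, inline]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\der}{\mathrm{d}}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[An avoidance theorem and birational invariance]{An avoidance theorem for contracted divisors \\ and birational invariance in Oka theory}
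\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Oka property is not a birational invariant of projective manifolds.
We prove that it becomes one when it is required of all complements of algebraic subsets of codimension at least two.
In fact, this stronger property is a stable birational invariant and descends along dominant rational maps.
The main tool is an avoidance theorem which moves a holomorphic map off the image of a contracted divisor, whatever the dimension of its source.
We also show that a blowup of an arbitrary complex manifold is Oka if and only if the complement of the center is Oka, provided that the center is small or is a zero locus of codimension two.
In the appendix, we find simple abelian varieties all of whose smooth birational models are Oka.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of birational invariance in Oka theory, which goes back to Gromov \cite[Remark 3.5.E$'''$]{Gromov1989}.
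L\'arusson and Truong \cite{Larusson2017} and Kusakabe \cite{Kusakabe2020} showed that blowups of manifolds with enough algebraic sprays are Oka.
Banecki \cite{Banecki} proved that all rational projective manifolds are algebraically Oka, and An, Du, Guo, Wang and Xie \cite{ADGWX} proved that all rationally connected projective manifolds are Oka.
However, Wu and Zhou \cite{WuZhou} recently found iterated blowups of abelian varieties which are not Oka, so the Oka property itself is not birationally invariant.
The Oka-1 property \cite{FL2025} and rational ellipticity \cite{KM} are birationally invariant, but the former concerns only maps from curves, and the latter forces unirationality.

We show that the following strengthening of the Oka property is birationally invariant.
By an \emph{algebraic manifold} we mean a smooth connected complex algebraic variety.

\begin{definition}
An algebraic manifold $Y$ is \emph{purely Oka} if $Y\setminus Z$ is Oka for every closed algebraic subset $Z\subset Y$ of codimension at least two (including $Z=\emptyset$).
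\end{definition}

The name is borrowed from the arithmetic purity of strong approximation (cf.\ \cite{CLX}).
Affine spaces \cite{Gromov1989} and rationally connected projective manifolds \cite{ADGWX} are known to be purely Oka.

The difficult direction is that of a blowdown.
If $X\to Y$ is the blowup along $Z$, then $Y\setminus Z$ is obtained from $X$ by deleting a \emph{divisor}.
Deleting a divisor often destroys the Oka property, and an intersection of a holomorphic map with a divisor is in general stable under small perturbations.
Our avoidance theorem says that such an intersection can nevertheless be removed by a perturbation in $Y$, once the map misses a fixed subset of codimension two in $X$.
Here $\Op K$ stands for some open neighborhood of $K$, and $\D_r=\{t\in\C:|t|<r\}$.

\begin{theorem}
\label{theorem:avoidance}
Let $\varphi:X\to Y$ be a dominant regular map between algebraic manifolds and $Z\subset Y$ be a closed algebraic subset of codimension at least two.
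Then there exists a closed algebraic subset $W\subset X$ of codimension at least two with the following property.
For any reduced Stein space $S$, any compact subset $K\subset S$ and any holomorphic map $f:S\to X\setminus W$, there exist $r>0$ and a holomorphic map $F:\Op K\times\D_r\to Y$ such that
\begin{align*}
F(\cdot,0)=\varphi\circ f,\qquad F\bigl(K\times(\D_r\setminus\{0\})\bigr)\cap Z=\emptyset.
\end{align*}
\end{theorem}

We prove Theorem \ref{theorem:avoidance} in Section \ref{section:proof}.
There is no restriction on the dimension of $S$ or on the singularities of $Z$, whereas a general position argument needs $\dim S<\operatorname{codim}Z$.
In Section \ref{section:birational}, we combine this theorem with Kusakabe's implicit function theorem for sprays \cite{Kusakabe2020} and the local characterization of Oka manifolds \cite{ADGWX} to obtain our main results.

\begin{corollary}
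\label{corollary:descent}
Let $X\dashrightarrow Y$ be a dominant rational map between algebraic manifolds which is regular outside a closed algebraic subset of codimension at least two (this is automatic if $Y$ is complete).
If $X$ is purely Oka, then so is $Y$.
\end{corollary}

\begin{corollary}
\label{corollary:birational}
Let $X$ and $Y$ be stably birational complete algebraic manifolds.
Then $X$ is purely Oka if and only if $Y$ is purely Oka.
The same equivalence holds for arbitrary algebraic manifolds $X$ and $Y$ which admit a proper birational regular map $X\to Y$.
\end{corollary}

We next ask when a single blowup is Oka.
It is known that a blowup is Oka if the complement of its center is Oka (see Theorem \ref{theorem:LAP}).
For many centers the set $W$ above is not needed, and in Section \ref{section:blowup} this gives the converse without any algebraicity assumption.

\begin{theorem}
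\label{theorem:blowup}
Let $Y$ be a connected complex manifold and $A\subset Y$ be a closed complex submanifold of pure codimension $c\geq2$ with normal bundle $N_A$.
Assume one of the following:
\begin{enumerate}[(a),leftmargin=*]
\item $2\dim A\leq\dim Y-2$;
\item $c=2$ and $c_1(N_A)$ lies in the image of $H^2(Y,\Z)\to H^2(A,\Z)$.
\end{enumerate}
Then the blowup $\Bl_AY$ is Oka if and only if $Y\setminus A$ is Oka.
\end{theorem}

Condition (a) holds for every closed discrete center.
Condition (b) holds if $A$ is the transverse zero locus of a section of a vector bundle of rank two, and also if $A$ is a curve in a Stein threefold.
For these centers, the blowup problem and the complement problem of Oka theory are therefore the same problem.

In the appendix, we show that a generic principally polarized abelian variety, in the sense of Baire, is purely Oka (Theorem \ref{theorem:abelian}).
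Thus Corollaries \ref{corollary:descent} and \ref{corollary:birational} also apply to manifolds which contain no rational or elliptic curves.
We do not settle the birational invariance of the \emph{algebraic} Oka property (see Remark \ref{remark:open}).

\section{Proof of Theorem \ref{theorem:avoidance}}
\label{section:proof}

Let $f:S\to Y$ be a holomorphic map to a complex manifold.
In this paper, a \emph{spray} over $f$ is a holomorphic map $s:S\times B\to Y$ with $s(\cdot,0)=f$, where $B\subset\C^N$ is an open neighborhood of $0$.
It is \emph{dominating} if $s(x,\cdot)$ is a submersion at $0$ for every $x\in S$.
We need the following standard fact.

\begin{lemma}[{cf.\ \cite[Lemma 5.10.4]{Forstneric2017}, \cite[Lemma 3.1]{Kusakabe2020}}]
\label{lemma:spray}
Let $f:S\to Y$ be a holomorphic map from a reduced Stein space to a complex manifold.
Then for every open subset $\Omega\Subset S$ there exists a dominating spray over $f|_\Omega$.
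\end{lemma}

Near the preimage of $Z$, we shall move $\varphi\circ f$ along a vector field which preserves a hypersurface containing $Z$.
The vector field comes from a projection which is finite on $Z$, as in the treatment of complements in affine spaces by Gromov \cite{Gromov1989} and Winkelmann \cite{Winkelmann1990}.

\begin{proof}[Proof of Theorem \ref{theorem:avoidance}]
We may assume that $Z\neq\emptyset$, so that $n=\dim Y\geq2$.

\smallskip
\emph{Step 1: the set $W$.}
Since $\varphi$ is dominant, $\varphi^{-1}(Z)\neq X$.
Let $E_1,\ldots,E_l$ be the irreducible components of $\varphi^{-1}(Z)$ of codimension one.
For each $i$, choose a Zariski open subset $U_i\subset Y$ which meets $\varphi(E_i)$ and admits an \'etale regular map
\begin{align*}
\xi_i=(\xi_i',\xi_i''):U_i\to\C^{n-1}\times\C.
\end{align*}
The Zariski closure $Z_i$ of $\xi_i(Z\cap U_i)$ has dimension at most $n-2$.
After a linear change of coordinates, the projection $Z_i\to\C^{n-1}$ is finite.
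Hence there are a nonzero polynomial $g_i(z')$ and a polynomial $P_i(z',z'')$, monic in $z''$, which both vanish on $Z_i$.
Define regular functions $G_i$ and $c_{i,k}$ on $\varphi^{-1}(U_i)$ by
\begin{align}
\label{equation:expansion}
G_i=g_i\circ\xi_i'\circ\varphi,\qquad
P_i(\xi_i'\circ\varphi,\ \xi_i''\circ\varphi+t)=\sum_{k\geq0}c_{i,k}t^k.
\end{align}
The function $G_i$ is not identically zero because $\varphi$ is dominant.
Therefore $E_i\cap\varphi^{-1}(U_i)$ is an irreducible component of $\{G_i=0\}$.
Since $P_i$ is monic, there is a least index $k_i$ such that $c_{i,k_i}$ does not vanish identically on $E_i\cap\varphi^{-1}(U_i)$.

Let $E_i^\circ$ be the set of points $x\in E_i\cap\varphi^{-1}(U_i)$ such that
\begin{itemize}
\item $x$ lies on only one irreducible component of $\varphi^{-1}(Z)$,
\item $x$ lies on only one irreducible component of $\{G_i=0\}$, and
\item $c_{i,k_i}(x)\neq0$.
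\end{itemize}
This is a dense Zariski open subset of $E_i$.
The set
\begin{align*}
W=\varphi^{-1}(Z)\setminus(E_1^\circ\cup\cdots\cup E_l^\circ)
\end{align*}
is the union of the sets $E_i\setminus E_i^\circ$ and the remaining components of $\varphi^{-1}(Z)$.
It is thus a closed algebraic subset of codimension at least two.

\smallskip
\emph{Step 2: the deformation.}
Let $f:S\to X\setminus W$ and $K$ be as in the statement, and put $F_0=\varphi\circ f$.
Then $H=F_0^{-1}(Z)$ is the disjoint union of the closed analytic subsets $H_i=f^{-1}(E_i)=f^{-1}(E_i^\circ)$.
By the definition of $E_i^\circ$, there are pairwise disjoint open neighborhoods $S_i\subset F_0^{-1}(U_i)$ of $H_i$ such that the function $\gamma_i=G_i\circ f|_{S_i}$ vanishes exactly on $H_i$.
Let $\cI\subset\cO_S$ be the coherent ideal which is generated by $\gamma_i$ on $S_i$ and is the unit ideal on $S\setminus H$.

Choose Stein open subsets $K\subset\Omega\Subset\Omega'\Subset S$ and a dominating spray $s:\Omega'\times B\to Y$, $B\subset\C^N$, over $F_0|_{\Omega'}$.
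Since $\Omega'$ is Stein, the kernel of the vertical derivative of $s$ along the zero section has a complementary holomorphic subbundle in $\Omega'\times\C^N$.
On this subbundle, the map $(x,v)\mapsto(x,s(x,v))$ sends a neighborhood of the zero section biholomorphically onto a neighborhood of the graph of $F_0$.
We apply its inverse to the local flow on $U_i$ which translates $\xi_i''$ and fixes $\xi_i'$.
This gives a holomorphic $\C^N$-valued map on a neighborhood of $(H\cap\Omega')\times\{0\}$ in $\Omega'\times\C$ which vanishes for $t=0$.
Writing it as $t\beta(x,t)$, we have
\begin{align}
\label{equation:flow}
\xi_i\bigl(s(x,t\beta(x,t))\bigr)=\xi_i(F_0(x))+(0,t)
\end{align}
near $(H_i\cap\Omega')\times\{0\}$.

Since $H\cap\overline\Omega$ is compact, $\beta$ is holomorphic on a neighborhood of $(H\cap\Omega)\times\D_{r_0}$ for some $r_0>0$.
It defines a section of $(\cO/\cI\cO)^N$ on the Stein space $\Omega\times\D_{r_0}$.
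By Cartan's Theorem B, there is a holomorphic map $\alpha:\Omega\times\D_{r_0}\to\C^N$ such that $\alpha-\beta$ is divisible by $\gamma_i$ near each point of $(H_i\cap\Omega)\times\D_{r_0}$.
On a neighborhood of $K\times\{0\}$, we define
\begin{align*}
F(x,t)=s(x,t\alpha(x,t)).
\end{align*}
Clearly $F(\cdot,0)=F_0$.

\smallskip
\emph{Step 3: avoidance.}
By compactness, it suffices to show that for each $x_0\in K$ we have $F(x,t)\notin Z$ whenever $(x,t)$ is close to $(x_0,0)$ and $t\neq0$.
This is clear if $x_0\notin H$.
Let $x_0\in H_i$.
By \eqref{equation:flow} and the choice of $\alpha$, there is a holomorphic map $\rho$ near $(x_0,0)$ such that
\begin{align}
\label{equation:congruence}
\xi_i(F(x,t))=\xi_i(F_0(x))+(0,t)+t\gamma_i(x)\rho(x,t).
\end{align}
Since $g_i$ does not depend on the last variable and $\gamma_i=g_i\circ\xi_i'\circ F_0$, it follows that
\begin{align*}
g_i\bigl(\xi_i'(F(x,t))\bigr)=\gamma_i(x)\bigl(1+t\rho_1(x,t)\bigr)
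\end{align*}
for some holomorphic function $\rho_1$.
Suppose that $(x,t)$ is close to $(x_0,0)$ and $F(x,t)\in Z$.
Then the left-hand side vanishes, and hence $\gamma_i(x)=0$.
Thus $f(x)\in E_i^\circ$, and the last term of \eqref{equation:congruence} is zero.
Now \eqref{equation:expansion} gives
\begin{align*}
0=P_i\bigl(\xi_i(F(x,t))\bigr)=t^{k_i}\Bigl(c_{i,k_i}(f(x))+\sum_{k>k_i}c_{i,k}(f(x))t^{k-k_i}\Bigr).
\end{align*}
The second factor has no zeros near $(x_0,0)$ because $c_{i,k_i}(f(x_0))\neq0$.
Therefore $t=0$.
\end{proof}

\section{Birational invariance of the pure Oka property}
\label{section:birational}

Recall that a complex manifold $Y$ is \emph{Oka} if for every compact convex set $K\subset\C^m$, every holomorphic map $\Op K\to Y$ is a uniform limit on $K$ of holomorphic maps $\C^m\to Y$.
Every point of an $n$-dimensional Oka manifold is the image of $0$ under a holomorphic map from $\C^n$ which is locally biholomorphic at $0$ (cf.\ \cite{Forstneric2017}).
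We use the following local characterization due to An, Du, Guo, Wang and Xie.

\begin{definition}[{\cite[Definition 1.2]{ADGWX}}]
An $n$-dimensional complex manifold $Y$ has the \emph{local approximation property (LAP)} at $y_0\in Y$ if there exist an open neighborhood $V$ of $y_0$, a number $\delta>0$, radii $R_\nu\to\infty$ and holomorphic maps
\begin{align*}
h_{j,\nu}:V\times\D_{R_\nu}\to Y,\quad h_{j,\nu}(y,0)=y\qquad(1\leq j\leq n)
\end{align*}
such that $h_{j,\nu}$ converges locally uniformly on $V\times\D_\delta$ to a map $h_j$, and the vectors $\partial_th_j(y_0,0)$ form a basis of $T_{y_0}Y$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{ADGWX}}]
\label{theorem:LAP}
Let $Y$ be a connected complex manifold and $\Sigma\subsetneq Y$ be a closed analytic subset.
If $Y$ has LAP at every point of $Y\setminus\Sigma$, then $Y$ is Oka.
In particular, $Y$ is Oka if $Y\setminus\Sigma$ is Oka.
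\end{theorem}

The exact condition $h_{j,\nu}(y,0)=y$ will be restored by the following form of Kusakabe's implicit function theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Kusakabe2020}}]
\label{theorem:implicit}
Let $S$ be a Stein space, $V\Subset S$ be an open subset and $s:S\times B\to Y$ be a dominating spray over $f:S\to Y$.
Assume that holomorphic maps $s_\nu:S\times B\to Y$ converge locally uniformly to $s$.
Then for large $\nu$ there are holomorphic maps $\zeta_\nu:V\to B$, converging locally uniformly to $0$, such that $s_\nu(x,\zeta_\nu(x))=f(x)$ for all $x\in V$.
\end{theorem}

These two theorems give a criterion for a complement to be Oka.

\begin{lemma}
\label{lemma:criterion}
Let $Y$ be a connected complex manifold of dimension $n$ and $Z\subset\Sigma\subsetneq Y$ be closed analytic subsets.
Assume that for each $y_0\in Y\setminus\Sigma$ there is a holomorphic map $\Phi:\C^n\to Y$ such that
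\begin{enumerate}[leftmargin=*]
\item $\Phi(0)=y_0$ and $\der\Phi_0$ is invertible, and
\item on every closed ball $K\subset\C^n$, $\Phi$ is a uniform limit of holomorphic maps $\Op K\to Y\setminus Z$.
\end{enumerate}
Then $Y\setminus Z$ is Oka.
\end{lemma}

\begin{proof}
Fix $y_0$ and $\Phi$, and let $\B_R\subset\C^n$ denote the open ball of radius $R$ about $0$.
By (2), there are holomorphic maps $\Phi_\nu:\B_\nu\to Y\setminus Z$ which converge to $\Phi$ locally uniformly on $\C^n$.
Choose $0<\varepsilon<1$ such that $\Phi$ maps $B=\B_\varepsilon$ biholomorphically onto an open subset $S\subset Y\setminus Z$.
Let $\lambda:S\to B$ be the inverse and put $V=\Phi(\B_{\varepsilon/2})$.

The map $s(y,\zeta)=\Phi(\lambda(y)+\zeta)$ on $S\times B$ is a dominating spray over the inclusion $S\hookrightarrow Y$, and it is the limit of $s_\nu(y,\zeta)=\Phi_\nu(\lambda(y)+\zeta)$.
Let $\zeta_\nu:V\to B$ be given by Theorem \ref{theorem:implicit}, and let $e_1,\ldots,e_n$ be the standard basis of $\C^n$.
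The maps
\begin{align*}
h_{j,\nu}:V\times\D_{\nu-2}\to Y\setminus Z,\qquad h_{j,\nu}(y,t)=\Phi_\nu\bigl(\lambda(y)+\zeta_\nu(y)+te_j\bigr)
\end{align*}
satisfy $h_{j,\nu}(y,0)=y$.
On $V\times\D_{\varepsilon/2}$ they converge to $\Phi(\lambda(y)+te_j)$, which takes values in $Y\setminus Z$ and has velocity $\der\Phi_0(e_j)$ at $(y_0,0)$.
Hence the connected manifold $Y\setminus Z$ has LAP at every point of $Y\setminus\Sigma$, and Theorem \ref{theorem:LAP} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:descent}]
Deleting a closed algebraic subset of codimension at least two from $X$ leaves a purely Oka manifold.
We may therefore assume that the given map $\varphi:X\to Y$ is regular.
Let $Z\subset Y$ be a closed algebraic subset of codimension at least two, and take $W\subset X$ as in Theorem \ref{theorem:avoidance}.
Then $X\setminus W$ is Oka.

Let $X^\circ\subset X\setminus W$ be the set where $\varphi$ is a submersion.
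By generic smoothness, $\varphi(X^\circ)\setminus Z$ is a nonempty Zariski open subset of $Y$; let $\Sigma$ be its complement.
Take $y_0=\varphi(x_0)\in Y\setminus\Sigma$ with $x_0\in X^\circ$.
There is a holomorphic map $\C^{\dim X}\to X\setminus W$ which sends $0$ to $x_0$ and is locally biholomorphic at $0$.
Restricting it to a suitable linear subspace of dimension $n=\dim Y$, we obtain $f:\C^n\to X\setminus W$ such that $\Phi=\varphi\circ f$ satisfies condition (1) of Lemma \ref{lemma:criterion}.
Theorem \ref{theorem:avoidance} gives condition (2).
Thus $Y\setminus Z$ is Oka.
\end{proof}

For stable invariance we need one more lemma.

\begin{lemma}
\label{lemma:product}
If $X$ is purely Oka, then so is $X\times\C$.
\end{lemma}

\begin{proof}
Let $m=\dim X$, and let $Z\subset X\times\C$ be a closed algebraic subset of dimension at most $m-1$.
The Zariski closure $D$ of its projection to $X$ is a proper subset.
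Choose $w\in\C$ such that $Z_w=\{x\in X:(x,w)\in Z\}\subset D$ has codimension at least two in $X$.
Then $X\setminus Z_w$ is Oka.

Given $x_0\in X\setminus D$, take a holomorphic map $f:\C^m\to X\setminus Z_w$ with $f(0)=x_0$ and $\der f_0$ invertible.
Take also $\eta\in\cO(\C^m)$ which vanishes on $f^{-1}(D)$ and satisfies $\eta(0)=1$.
The map
\begin{align*}
\C^m\times\C\to X\times\C,\qquad(z,t)\mapsto\bigl(f(z),\ w+\eta(z)t\bigr)
\end{align*}
avoids $Z$: this is clear if $f(z)\notin D$, and otherwise the value is $(f(z),w)$ with $f(z)\notin Z_w$.
It is locally biholomorphic along $\{0\}\times\C$, which it maps onto $\{x_0\}\times\C$.
Lemma \ref{lemma:criterion} with $\Sigma=D\times\C$ shows that $(X\times\C)\setminus Z$ is Oka.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:birational}]
Assume that $X\times\PP^a$ and $Y\times\PP^b$ are birational and that $X$ is purely Oka.
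By Lemma \ref{lemma:product}, $X\times\C^a$ is purely Oka.
It admits a dominant rational map to the complete manifold $Y$, so $Y$ is purely Oka by Corollary \ref{corollary:descent}.
The converse follows by symmetry.

The inverse of a proper birational regular map between algebraic manifolds is regular outside a subset of codimension at least two.
Hence Corollary \ref{corollary:descent} applies in both directions and gives the second assertion.
\end{proof}

\begin{example}
By Lemma \ref{lemma:product} and Corollary \ref{corollary:descent}, an algebraic manifold $Y$ which admits a dominant regular map from an affine space is purely Oka.
This includes every algebraically Oka manifold, complete or not.
Any algebraic manifold obtained from such a $Y$ by blowing up, blowing down and deleting algebraic subsets of codimension at least two, in any order, is therefore Oka.
The case of one blowup of an algebraically Oka manifold is \cite[Corollary 1.5]{Kusakabe2020}.
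\end{example}

\section{Blowups and complements}
\label{section:blowup}

For a smooth center, it is enough to move in a normal direction which is independent of the direction recorded by the blowup.
The obstruction to choosing such a direction globally is topological, and it vanishes under the assumptions of Theorem \ref{theorem:blowup}.

\begin{proof}[Proof of Theorem \ref{theorem:blowup}]
Let $\pi:\Bl_AY\to Y$ be the blowup, $E$ be its exceptional divisor and $n=\dim Y$.
If $Y\setminus A\cong\Bl_AY\setminus E$ is Oka, then so is $\Bl_AY$ by Theorem \ref{theorem:LAP}.

Conversely, assume that $\Bl_AY$ is Oka and take $y_0\in Y\setminus A$.
There is a holomorphic map $f:\C^n\to\Bl_AY$ such that $\Phi=\pi\circ f$ satisfies condition (1) of Lemma \ref{lemma:criterion}.
We verify condition (2) with $Z=\Sigma=A$.
The set $H=f^{-1}(E)=\Phi^{-1}(A)$, with its reduced structure, is a Stein space of dimension at most $n-1$.
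The tautological line bundle $\cO(E)|_E$ is a subbundle of $\pi^*N_A$.
Let $Q\to H$ be the pullback of the quotient bundle, which has rank $c-1$.

We claim that $Q$ has a nowhere vanishing holomorphic section.
In case (a) we have $n-1\leq2c-3$.
The space $H$ has the homotopy type of a CW complex of dimension at most $n-1$ \cite{Hamm1983}, and $\C^{c-1}\setminus\{0\}$ is $(2c-4)$-connected.
Hence $Q$ has a nowhere vanishing continuous section.
In case (b), $Q$ is a line bundle with
\begin{align*}
c_1(Q)=(\Phi|_H)^*c_1(N_A)-(f|_H)^*c_1(\cO(E)).
\end{align*}
Both terms are restrictions of classes in $H^2(\C^n,\Z)=0$, so such a continuous section exists again.
Over a reduced Stein space, every continuous section of a holomorphic fiber bundle with Oka fiber is homotopic to a holomorphic section \cite[Theorem 5.4.4]{Forstneric2017}.
Since $\C^{c-1}\setminus\{0\}$ is homogeneous and hence Oka, the claim follows.

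Let $K\subset\C^n$ be a closed ball, $\Omega\supset K$ be an open ball and $s:\Omega\times B\to Y$, $B\subset\C^N$, be a dominating spray over $\Phi|_\Omega$.
Its vertical derivative gives surjections of coherent sheaves $\cO_\Omega^N\to\Phi^*TY\to Q$ on $\Omega$, where $Q$ is extended by zero.
By Cartan's Theorem B, our section of $Q$ lifts to a holomorphic map $\alpha:\Omega\to\C^N$.
Put $F(x,t)=s(x,t\alpha(x))$ near $K\times\{0\}$.

Take $x_0\in H\cap K$ and local submersive equations $a=(a_1,\ldots,a_c)$ of $A$ at $\Phi(x_0)$.
Since $\Phi$ lifts to the blowup, we can write $a\circ\Phi=hu$ near $x_0$, where $h$ is a holomorphic function and $u$ is a holomorphic $\C^c$-valued map such that $u(x_0)$ spans the tautological line.
Therefore
\begin{align*}
a(F(x,t))=h(x)u(x)+tv(x,t)
\end{align*}
for a holomorphic map $v$.
The vector $v(x_0,0)$ represents the value of our section of $Q$, so $u$ and $v$ are linearly independent near $(x_0,0)$.
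Hence $F(x,t)\notin A$ for $(x,t)$ close to $(x_0,0)$ with $t\neq0$.
The same is clear for $x_0\in K\setminus H$.
By compactness, $F(K,t)\cap A=\emptyset$ for all small $t\neq0$, and Lemma \ref{lemma:criterion} completes the proof.
\end{proof}

Together with Theorem \ref{theorem:LAP}, this shows that the first blowup controls all further modifications over the same center.

\begin{corollary}
Let $A\subset Y$ be as in Theorem \ref{theorem:blowup} and assume that $\Bl_AY$ is Oka.
If $\widetilde Y\to Y$ is a proper modification from a complex manifold which is biholomorphic over $Y\setminus A$, then $\widetilde Y$ is Oka.
\end{corollary}

\begin{remark}
\label{remark:open}
(1) By Corollary \ref{corollary:birational}, all smooth complete birational models of a complete purely Oka manifold are Oka.
For surfaces the converse holds by Theorem \ref{theorem:blowup}.
We do not know whether it holds in higher dimensions.
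\\
(2) The deformation in Theorem \ref{theorem:avoidance} is transcendental, and it is constructed only near a compact set.
Our method therefore does not produce algebraic sprays, and it leaves open Gromov's question whether the algebraic Oka property is a birational invariant.
\end{remark}

\appendix

\section{Purely Oka abelian varieties}

Let $\fH_n$ be the Siegel upper half-space, and put $A_\tau=\C^n/(\Z^n+\tau\Z^n)$ for $\tau\in\fH_n$.
The following Baire argument is modeled on those of L\'arusson \cite{Larusson2012} and of Wu and Zhou \cite{WuZhou}.
The latter treat one family of centers, while we need all centers at once.

\begin{theorem}
\label{theorem:abelian}
For $n\geq2$, the set of $\tau\in\fH_n$ such that $A_\tau$ is purely Oka is a dense $G_\delta$ set.
\end{theorem}

\begin{proof}
We first prove density.
If $\tau$ has entries in $\Q(\sqrt{-1})$, then each line $\C e_j$ projects onto an elliptic curve $C_j\subset A_\tau$.
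For a closed algebraic subset $Z\subset A_\tau$ of codimension at least two, $\Sigma=\bigcup_j(Z+C_j)$ is a proper closed algebraic subset.
The maps $(y,t)\mapsto y+te_j$ send $(A_\tau\setminus\Sigma)\times\C$ to $A_\tau\setminus Z$, so $A_\tau\setminus Z$ is Oka by Theorem \ref{theorem:LAP}.

It remains to show that the set of $\tau$ for which $A_\tau$ is not purely Oka is $\sigma$-compact.
For $d\in\N$, the sections of the $d$-th power of the theta bundle of $A_\tau$ have a basis of $d^n$ theta functions which depend holomorphically on $\tau$.
A point $p=(\tau,a,b)\in\fH_n\times\C^{d^n}\times\C^{d^n}$ thus determines two sections.
Let $Z_p\subset A_\tau$ be their common zero set and $U_p\subset\C^n$ be the preimage of $A_\tau\setminus Z_p$.
The set $P_d$ of those $p$ for which $\dim Z_p\leq n-2$ is open by the upper semicontinuity of fiber dimension.
By ampleness, every closed algebraic subset of $A_\tau$ of codimension at least two lies in $Z_p$ for some $d$ and some $p\in P_d$.
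The Oka property passes up and down covering maps.
Hence, by Theorem \ref{theorem:LAP}, $A_\tau$ fails to be purely Oka if and only if $U_p$ fails to be Oka for some $d$ and some $p\in P_d$ over $\tau$.

Consider the countably many triples $(K,f,k)$, where $K$ is a compact convex polytope with rational vertices in some $\C^m$, $f:\C^m\to\C^n$ is a polynomial map with coefficients in $\Q(\sqrt{-1})$, and $k\in\N$.
By the Oka--Weil theorem and the usual exhaustion argument, $U_p$ is Oka if and only if for every such triple the first of the following conditions implies the second:
\begin{itemize}
\item $f(K)\subset U_p$;
\item some polynomial map $g$ satisfies $\sup_K|g-f|<1/k$ and sends the closed ball of radius $k$ about $0$ into $U_p$.
\end{itemize}
Both conditions are open in $p$.
The set where the implication fails is therefore locally closed in $P_d$, and hence $\sigma$-compact.
Taking the union over all triples and all $d$, and projecting to $\fH_n$, we obtain a $\sigma$-compact set.
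\end{proof}

\begin{example}
The periods of nonsimple abelian varieties lie in a countable union of proper analytic subsets of $\fH_n$.
Theorem \ref{theorem:abelian} thus gives simple purely Oka abelian varieties $A$ in every dimension $n\geq2$.
They contain no rational or elliptic curves.
By Lemma \ref{lemma:product} and Corollary \ref{corollary:descent}, every complete algebraic manifold which is rationally dominated by $A\times\PP^a$ is purely Oka.
Examples are all smooth complete birational models of $A$ and of its finite quotients.

On the other hand, for $n\geq1000$ and almost every $\tau$ in a certain ball in $\fH_n$, some iterated blowup of $A_\tau$ is not Oka \cite[Theorem 1.1]{WuZhou}.
By Corollary \ref{corollary:descent}, this cannot be avoided by changing the model: every algebraic manifold which rationally dominates such an $A_\tau$ has a closed algebraic subset of codimension at least two whose complement is not Oka.
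\end{example}

\end{document}
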